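\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{\bf Example}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\tdis}{t_{\rm dis}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title[Mixing time and dissipation time]{Mixing time and dissipation time of incompressible flows are not comparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic factor in the estimate of the mixing time of an incompressible flow by its dissipation time cannot be removed. This answers a question of Iyer and Zhou. The estimate is attained, for all small diffusivities $\kappa$, by a single real-analytic vector field, steady if $d\geq 3$ and time-periodic if $d=2$. For $d=4$ it is also attained by a single spatially smooth vector field whose dissipation time has order $|\log\kappa|^2$ and whose mixing time has order $|\log\kappa|^3$.
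\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the speed at which solutions of the advection-diffusion equation
\begin{equation}
\label{eq1}
(\partial_t-\kappa\Delta+b\cdot\nabla)u=0 \quad \text{ on } [0,\infty[\times\T^d, \quad d\geq 2,
\end{equation}
approach their mean value. Here $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries the normalized Lebesgue measure and $\kappa>0$. The vector field $b$ is always bounded, divergence-free and Lipschitz in the spatial variables, uniformly in time. Let $U^{t,s}=U_\kappa^{t,s}(b)$ be the evolution family of \eqref{eq1}, and let $\Pi$ be the projection onto constants. Two time scales are in common use.

\begin{definition}
The dissipation time and the mixing time of $b$ are
\begin{align*}
\tdis=\tdis(b,\kappa)&:=\inf\big\{T>0 \mid \|U^{s+T,s}-\Pi\|_{2\rightarrow 2}\leq \tfrac12 \text{ for all } s\geq 0\big\},\\
\tmix=\tmix(b,\kappa)&:=\inf\big\{T>0 \mid \|U^{s+T,s}-\Pi\|_{1\rightarrow 1}\leq \tfrac12 \text{ for all } s\geq 0\big\}.
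\end{align*}
\end{definition}

Thus $\tmix$ is the total variation mixing time, from the worst starting point, of the diffusion
\begin{equation}
\label{sde}
dZ_t=b(t,Z_t)dt+\sqrt{2\kappa}\,dB_t.
\end{equation}

Most of the theory of enhanced dissipation concerns $\tdis$. Constantin-Kiselev-Ryzhik-Zlato\v{s} \cite{CKRZ} characterized the steady $b$ for which $\kappa\,\tdis\rightarrow 0$ as $\kappa\downarrow 0$; see \cite{KSZ} for time-periodic $b$. Feng-Iyer \cite{FI} and Coti Zelati-Delgadino-Elgindi \cite{CDE} estimated $\tdis$ in terms of the mixing rate of the flow of $b$, see also \cite{CIRS}. For a Lipschitz vector field one always has $\tdis\geq c|\log\kappa|$ \cite{Po,Se}, and this order is attained, see Elgindi-Liss-Mattingly \cite{ELM}.

\medskip

The passage from $\tdis$ to $\tmix$ rests on Nash's estimate of $\|U^{t,s}\|_{1\rightarrow 2}$ \cite{N2}, which does not depend on $b$. Iyer-Zhou \cite[Prop.\,2.2]{IZ}, using a result of Iyer-Xu-Zlato\v{s} \cite[Prop.\,4.2]{IXZ}, showed that, up to normalization,
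\begin{equation}
\label{iz}
\tag{${\rm IZ}$}
\frac13\,\tdis\leq \tmix\leq C(d)\,\tdis\log\Big(2+\frac{1}{\kappa\,\tdis}\Big).
\end{equation}
Immediately after stating \eqref{iz}, they raised the question whether the logarithm is necessary.

\medskip

For general Markov chains such a gap is classical \cite{LP}. In \eqref{eq1}, however, the invariant measure and the symmetric part of the generator are prescribed, and only the skew-symmetric part is at our disposal. Moreover, no logarithm is lost in the random examples of Cooperman-Iyer-Son \cite{CIS}: started at a fixed time, they reach equilibrium in both norms in time of order $|\log\kappa|$, with high probability. We know of no earlier example of vector fields for which $\tmix/\tdis$ is unbounded.

\medskip

We prove that the upper bound in \eqref{iz} is sharp, in three settings.

\medskip

In Theorem \ref{thm1}, one real-analytic vector field attains it for all small $\kappa$, with $\tmix/\tdis\rightarrow\infty$. This vector field is steady if $d\geq 3$ and time-periodic if $d=2$.

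\medskip

In Theorem \ref{thm2}, one vector field attains it for all small $\kappa$ while dissipating in polylogarithmic time. The loss is then the largest possible, a full factor $|\log\kappa|$.

\medskip

In Theorem \ref{thm3}, the vector field may depend on $\kappa$ but stays uniformly smooth. For $d\geq 3$ the bound is attained at every order of $\tdis$ that is possible for such vector fields.

\medskip

The mechanism is the same in all three cases. The flow creates an effective diffusivity that is large in the bulk but vanishes quadratically on a submanifold. By Hardy's inequality, this degeneration does not slow down the decay in $L^2$. On the other hand, a particle placed on the submanifold needs time of order $\tdis$ to double its distance from it, and it has to do so logarithmically many times.

\medskip

The proof of Theorem \ref{thm1} uses the conjugation method of Anosov-Katok \cite{AK} and time averaging in Lagrangian coordinates, cf.\,\cite{Kr}. Each conjugation adds a rank one matrix to the effective diffusivity, in the manner of Nash's twist \cite{N1}. We obtain analyticity by using entire conjugations, an idea that we take from \cite{FK,Be}. The lower bound on $\tmix$ uses Davies' weight method \cite{Da}. Theorems \ref{thm2} and \ref{thm3} use instead the dissipation estimate of \cite{CIS}. In Theorem \ref{thm2} we also run a mixing flow forward and then backward, a device familiar from the theory of anomalous dissipation \cite{DEIJ}.

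\subsection{Notations and auxiliary results}
\label{notations_sect}
We write $\langle f\rangle$ for the mean of $f$ over $\T^d$, $\langle f,g\rangle:=\langle fg\rangle$, and $\|\cdot\|_{p\rightarrow q}$ for the operator norm from $L^p$ to $L^q$. An operator norm without indices is $\|\cdot\|_{2\rightarrow 2}$. The norm $|\cdot|$ of a matrix is its operator norm, and $(\eta\otimes\xi)v:=(\xi\cdot v)\eta$. A constant is called generic if it depends only on $d$ and, in Theorem \ref{thm2}, on $p$. We write $X\asymp Y$ if $X/Y$ lies between two positive generic constants. Put
$$
L:=\log\frac1\kappa, \qquad \varrho(z):=\Big|\sin\frac{z_1}{2}\Big|, \qquad E:=\Big\{z\in\T^d \mid \varrho(z)\geq \frac12\Big\}.
$$
The set $E$ is a connected cylinder of measure $\frac23$.

The operators $U^{t,s}$ are contractions in every $L^p$, and $U^{t,s}\Pi=\Pi U^{t,s}=\Pi$. Hence
$$
U^{t,s}-\Pi=(U^{t,r}-\Pi)(U^{r,s}-\Pi), \quad s\leq r\leq t,
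$$
and $\|U^{t,s}-\Pi\|_{p\rightarrow p}$ does not increase when the interval $[s,t]$ is enlarged. We use these facts without comment. The short proof of \eqref{iz} is recalled in Appendix \ref{app_iz}. Because of \eqref{iz}, two one-sided estimates will suffice.

\begin{lemma}
\label{lem_crit}
Let $\tau>0$, $\ell:=\log(2+\frac{1}{\kappa\tau})$. If $\tdis\leq C_1\tau$ and $\tmix\geq c_1\tau\ell$ with generic $C_1$, $c_1>0$, then $\tdis\asymp\tau$ and $\tmix\asymp\tau\ell$.
\end{lemma}
\begin{proof}
Write $\tdis=\varepsilon\tau$, $\varepsilon\leq C_1$. Since $\ell>\frac12$, \eqref{iz} gives
$c_1\tau\ell\leq\tmix\leq C\varepsilon(1+2\log_+\frac1\varepsilon)\tau\ell.$
So $\varepsilon$ is bounded from below by a generic constant, and both assertions follow.
\end{proof}

Duhamel's formula and the energy inequality $2\kappa\int_s^t\|\nabla U^{r,s}f\|_2^2dr\leq\|f\|_2^2$, together with its analogue for the adjoint family, give
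\begin{equation}
\label{pert}
\|U_\kappa^{t,s}(b)-U_\kappa^{t,s}(b')\|\leq\|b-b'\|_\infty\sqrt{\frac{t-s}{\kappa}}, \qquad
\|U_\kappa^{t,s}(b)-U_\nu^{t,s}(b)\|\leq\frac{|\kappa-\nu|}{2\sqrt{\kappa\nu}}.
\end{equation}

Given a diffeomorphism $g$ of $\T^d$ and a matrix field $A$, put
$$
g^*A:=(Dg)^{-1}(A\circ g)(Dg)^{-\top}, \quad \text{ so that } \quad (h\circ g)^*A=g^*(h^*A).
$$
Let $\Phi_t$ be a smooth family of volume preserving diffeomorphisms with velocity $b$, that is, $\partial_t\Phi_t=b(t,\Phi_t)$. We do not require $\Phi_0={\rm id}$. Then $u$ solves \eqref{eq1} if and only if $f(t):=u(t)\circ\Phi_t$ solves
\begin{equation}
\label{lagr}
\partial_tf=\kappa\nabla\cdot A(t)\cdot\nabla f, \qquad A(t):=\Phi_t^*I.
\end{equation}
This change of variables preserves means and all $L^p$ norms.

\begin{lemma}[Hardy's inequality]
\label{lem_hardy}
Let $d\geq1$. Then $\|f-\langle f\rangle\|_2\leq C(d)\|\varrho\nabla f\|_2$ for all $f\in W^{1,2}(\T^d)$.
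\end{lemma}
\begin{proof}
Let $\varphi$ be $f$ minus its mean over $E$. Poincar\'{e}'s inequality on $E$ gives $\langle\mathbf 1_E\varphi^2\rangle\leq C\|\varrho\nabla\varphi\|_2^2$. Since $|\sin z_1|\leq2\varrho$, integration by parts yields the multiplicative estimate
$$
\langle\varphi^2\cos z_1\rangle=-2\langle\varphi\sin z_1,\partial_1\varphi\rangle\leq4\|\varrho\nabla\varphi\|_2\|\varphi\|_2.
$$
Now $1=2\varrho^2+\cos z_1\leq\frac12+2\cdot\mathbf 1_E+\cos z_1$. Therefore
$\frac12\|\varphi\|_2^2\leq C\|\varrho\nabla\varphi\|_2^2+4\|\varrho\nabla\varphi\|_2\|\varphi\|_2$,
and it remains to note that $\|f-\langle f\rangle\|_2\leq\|\varphi\|_2$.
\end{proof}

\bigskip

\section{Main results}

We begin with the most regular class of vector fields.

\begin{theorem}
\label{thm1}
Let $d\geq2$. There exist a real-analytic divergence-free vector field $b$, independent of $t$ if $d\geq3$ and $2\pi$-periodic in $t$ if $d=2$, and a sequence $\kappa_n\downarrow0$ such that, for all large $n$ and all $\kappa\in]\kappa_{n+1},\kappa_n]$,
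$$
\tdis(b,\kappa)\asymp\frac{1}{n\kappa}, \qquad \tmix(b,\kappa)\asymp\frac{\log n}{n\kappa}.
$$
In particular, for all sufficiently small $\kappa$,
$$
\tmix\asymp\tdis\log\frac{1}{\kappa\,\tdis}, \qquad \text{ and } \qquad \lim_{\kappa\downarrow0}\frac{\tmix}{\tdis}=\infty.
$$
\end{theorem}

The sequence $\kappa_n$ is obtained by a compactness argument, so Theorem \ref{thm1} gives no rate for $\tmix/\tdis$ in terms of $\kappa$. The next two theorems are quantitative. Their vector fields belong to the following class, on which all spatial derivatives are uniformly bounded.

\begin{definition}
A divergence-free vector field $b$ belongs to class $\mathbf P$ if it is piecewise constant in time and, at each time, its components are trigonometric polynomials bounded by $1$, with frequencies in $\{-1,0,1\}^d$.
\end{definition}

\begin{theorem}
\label{thm2}
Let $d\geq4$ be even and let $p\geq2$. There exists $b\in\mathbf P$ such that, for all sufficiently small $\kappa$,
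$$
\tdis(b,\kappa)\asymp|\log\kappa|^p, \qquad \tmix(b,\kappa)\asymp|\log\kappa|^{p+1}.
$$
\end{theorem}

\begin{theorem}
\label{thm3}
Let $d\geq2$. There are generic constants $C$, $c>0$ with the following property. Let $\kappa\leq c$ and
$$
C|\log\kappa|\leq T\leq\frac c\kappa \quad (d\geq3), \qquad\quad \frac{C}{\sqrt\kappa}\leq T\leq\frac c\kappa \quad (d=2).
$$
Then there exists a time-periodic $b\in\mathbf P$ such that
$$
\tdis(b,\kappa)\asymp T, \qquad \tmix(b,\kappa)\asymp T\log\frac{1}{\kappa T}.
$$
\end{theorem}

\begin{remark}
Every $b\in\mathbf P$ satisfies $c|\log\kappa|\leq\tdis\leq C/\kappa$ for small $\kappa$. So, for $d\geq3$, Theorem \ref{thm3} covers all possible orders of $\tdis$. At the lower end it gives uniformly smooth vector fields with the optimal dissipation time $|\log\kappa|$ and with mixing time $|\log\kappa|^2$.
\end{remark}

The proof of Theorem \ref{thm1} (Sections \ref{model_sect} and \ref{thm1_sect}) is self-contained. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{kick_sect} and \ref{thm23_sect}, independently of Theorem \ref{thm1}. Some consequences and open cases are collected in Section \ref{comm_sect}.

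\bigskip

\section{A degenerate model equation}
\label{model_sect}

Put $w_n:=1+n\varrho^2$. Let $f_n$ be the uniform probability density on $\{\varrho\leq n^{-1/2}\}$. This set has measure at least $\frac2\pi n^{-1/2}$, so
\begin{equation}
\label{fn}
\|f_n\|_2\leq2n^{1/4}.
\end{equation}

\begin{proposition}
\label{prop_model}
Let $\Lambda\geq1$. There are $K=K(d,\Lambda)$ and an absolute constant $n_0$ such that the following holds for $n\geq n_0$. Let $a(\tau,z)$ be a measurable symmetric matrix field with
\begin{equation}
\label{a_hyp}
\Lambda^{-1}w_nI\leq a\leq\Lambda w_nI,
\end{equation}
and let $f\in L^2_{\rm loc}([0,\infty[,W^{1,2})$ be a weak solution of $\partial_\tau f=\nabla\cdot a\cdot\nabla f$.

\smallskip

{\rm(\textit{i})} If $\langle f(0)\rangle=0$, then $\|f(\tau)\|_2\leq\frac18\|f(0)\|_2$ for $\tau\geq\frac Kn$.

\smallskip

{\rm(\textit{ii})} If $f(0)=f_n$, then $\|f(\tau)-1\|_1\geq\frac76$ for $\tau\leq\frac{\log n}{4\Lambda n}$.
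\end{proposition}

\begin{proof}
(\textit{i}) By Lemma \ref{lem_hardy},
$\frac{d}{d\tau}\|f\|_2^2\leq-2\Lambda^{-1}n\|\varrho\nabla f\|_2^2\leq-c(d)\Lambda^{-1}n\|f\|_2^2$.

\smallskip

(\textit{ii}) Write $w=w_n$. We have $|\nabla w|^2\leq n^2\varrho^2\leq nw$, so $\nabla w\cdot a\cdot\nabla w\leq\Lambda nw^2$. Testing the equation with $w^2f$, we obtain
\begin{align*}
\frac{d}{d\tau}\|wf\|_2^2&=-2\langle w^2\,\nabla f\cdot a\cdot\nabla f\rangle-4\langle wf\,\nabla f\cdot a\cdot\nabla w\rangle\\
&\leq2\langle f^2\,\nabla w\cdot a\cdot\nabla w\rangle\leq2\Lambda n\|wf\|_2^2.
\end{align*}
Now $w\leq2$ on the support of $f_n$, while $w\geq\frac n4$ on $E$. Hence, by \eqref{fn},
$$
\|\mathbf 1_Ef(\tau)\|_2\leq16\,n^{-3/4}e^{\Lambda n\tau}\leq16\,n^{-1/2}\leq\tfrac{1}{12}
$$
if $n\geq n_0$. Since $\langle f\rangle=1$, it follows that $\|f-1\|_1\geq2\langle\mathbf 1_E(1-f)\rangle\geq2(\frac23-\frac1{12})=\frac76$.
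\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm1}}
\label{thm1_sect}

Let $R_v(z):=z+v$. For $\beta\in\mathbb R$ put
\begin{align*}
\mathcal T&:=\mathbb R, & \alpha(\beta)&:=(0,\beta,1,0,\dots,0) && \text{ if } d\geq3,\\
\mathcal T&:=2\pi\mathbb Z, & \alpha(\beta)&:=(0,\beta) && \text{ if } d=2.
\end{align*}
A function or a field is called $\beta$-invariant if it is invariant under all translations $R_{\tau\alpha(\beta)}$, $\tau\in\mathcal T$. By a shear we mean a map
$$
z\mapsto z+v\cos(k\cdot z+\gamma), \qquad k\in\mathbb Z^d, \quad v\in\mathbb R^d, \quad v\cdot k=0.
$$
A shear preserves volume, and both it and its inverse extend to entire maps. We denote by $\langle\cdot\rangle_{z_2}$ the mean in the variable $z_2$ alone.

\subsection{Adding a rank one matrix}

\begin{lemma}
\label{lem_twist}
Let $\beta\in\mathbb Q$, and let $A\geq\frac12I$ be a smooth symmetric $\beta$-invariant matrix field. Let $\mu=\mu(z_1)$ be smooth, $0<\mu\leq2$, and let $\eta\in\{e_1,e_1+e_2,\dots,e_1+e_d\}$. For every $\delta>0$ there is a finite composition of shears $g$ that commutes with all $R_{\tau\alpha(\beta)}$, $\tau\in\mathcal T$, and satisfies
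\begin{equation}
\label{g_prop}
|g-{\rm id}|<\delta, \qquad |(Dg)^{\pm1}|<6, \qquad \big|\langle g^*A\rangle_{z_2}-\langle A\rangle_{z_2}-\mu\,\eta\otimes\eta\big|<\delta.
\end{equation}
\end{lemma}

\begin{proof}
1.~Write $\beta=l/q$ with integers $l$ and $q\geq1$. Put $\xi:=(\xi_1,q,-l,0,\dots,0)$ if $d\geq3$ and $\xi:=(\xi_1,q)$ if $d=2$, where $\xi_1\in\mathbb Z$ is determined by $\xi\cdot\eta=0$. Then $\tau\xi\cdot\alpha(\beta)\in2\pi\mathbb Z$ for $\tau\in\mathcal T$. Set
$$
\varepsilon:=\Big(\frac{2\mu}{\xi\cdot A\cdot\xi}\Big)^{1/2}, \qquad \Omega:=\frac{\eta\otimes\xi-\xi\otimes\eta}{|\xi|^2}.
$$
The function $\varepsilon$ is smooth and $\beta$-invariant, $\varepsilon|\xi||\eta|\leq4$, and $\Omega\xi=\eta$. For a large integer $N$ consider
$$
X:=\Omega\nabla\big(N^{-2}\varepsilon\cos(N\xi\cdot z)\big)=-N^{-1}\varepsilon\sin(N\xi\cdot z)\,\eta+N^{-2}\cos(N\xi\cdot z)\,\Omega\nabla\varepsilon.
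$$
This vector field is $\beta$-invariant, and it is divergence-free because $\Omega$ is skew-symmetric. Let $g_N$ be its time one map.

Below, $O(N^{-1})$ is uniform in $z$ and may depend on all the other data. We have
$$
DX=-Y+O(N^{-1}), \qquad Y:=\varepsilon\cos(N\xi\cdot z)\,\eta\otimes\xi, \qquad Y^2=0.
$$
Since $\xi\cdot\eta=0$, both $z$ and the phase $N\xi\cdot z$ change by $O(N^{-1})$ in unit time along the flow of $X$. So $Y$ changes by $O(N^{-1})$ as well, and
$$
g_N={\rm id}+O(N^{-1}), \qquad (Dg_N)^{\pm1}=I\mp Y+O(N^{-1}).
$$
Consequently,
$$
g_N^*A=A+YA+AY^\top+\mu\big(1+\cos(2N\xi\cdot z)\big)\eta\otimes\eta+O(N^{-1}).
$$
As $\xi_2\neq0$, integration by parts in $z_2$ shows that the oscillating terms have mean $O(N^{-1})$. Also $|Y|\leq4$. Thus $g_N$ satisfies \eqref{g_prop} if $N$ is large. We fix such an $N$.

\smallskip

2.~The inequalities \eqref{g_prop} are stable under $C^1$ small perturbations of $g$. So we may replace $X$ by a partial sum of its Fourier series. This is a finite sum of $\beta$-invariant vector fields $v\cos(k\cdot z+\gamma)$ with $v\cdot k=0$. The flow of each of them consists of shears commuting with the $R_{\tau\alpha(\beta)}$. The Lie-Trotter products of these flows converge in $C^1$ to the time one map of the sum (apply the product formula to the system together with its linearization). A sufficiently fine product is the required $g$.
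\end{proof}

\subsection{The inductive construction}

Let $\eta_0,\eta_1,\dots$ run periodically through $e_1,e_1+e_2,\dots,e_1+e_d$. Put
$$
\mu_n:=\varrho^2+2^{-n}, \qquad a_n:=I+\sum_{j=0}^{n-1}\mu_j\,\eta_j\otimes\eta_j.
$$
These fields are smooth and depend only on $z_1$. The sum of $\eta_j\otimes\eta_j$ over a period is positive definite. Therefore, with generic constants,
\begin{equation}
\label{an}
cw_nI\leq a_n\leq Cw_nI.
\end{equation}

We construct numbers $\beta_n\in\mathbb Q$ and families of diffeomorphisms $\Phi^n_t$, $t\in\mathbb R$, with two properties.

\medskip

$({\rm H}_1)$ $\Phi_t^n$ is a finite composition of fixed shears and of translations $R_{tv}$, and
$$
\Phi^n_{t+\tau}=\Phi_t^n\circ R_{\tau\alpha(\beta_n)}, \qquad \tau\in\mathcal T.
$$

It follows that the velocity $b_n$ of $\Phi^n$ is divergence-free, entire in $(t,z)$, and satisfies $b_n(t+\tau)=b_n(t)$ for $\tau\in\mathcal T$. Since $\beta_n$ is rational, $\Phi_t^n$ and $A_n(t):=(\Phi_t^n)^*I$ are periodic in $t$. Let $\bar A_n$ be the time mean of $A_n$. It is $\beta_n$-invariant, because $A_n(t+\tau,z)=A_n(t,z+\tau\alpha(\beta_n))$.

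\medskip

$({\rm H}_2)$ $|\bar A_n-a_n|\leq\frac12-2^{-n-1}$ on $\T^d$.

\medskip

For $n=0$ we take $\beta_0=0$ and $\Phi^0_t=R_{t\alpha(0)}$. Suppose that $\beta_n$ and $\Phi^n$ have been constructed.

\medskip

\textit{Step 1.~}Let $g$ be given by Lemma \ref{lem_twist} for $\beta_n$, $\bar A_n$, $\mu_n$, $\eta_n$ and $\delta=2^{-n-3}$. For $\sigma\in\mathbb R$ put
$$
\Psi_t^\sigma:=\Phi_t^n\circ g\circ R_{\sigma te_2}.
$$
As $g$ commutes with the $R_{\tau\alpha(\beta_n)}$, the family $\Psi^\sigma$ satisfies $({\rm H}_1)$ with $\beta_n+\sigma$ in place of $\beta_n$. Its velocity is
\begin{equation}
\label{bsigma}
b^\sigma=b_n+\sigma W, \qquad W(t):=\big[\partial_2(\Phi_t^n\circ g)\big]\circ(\Phi_t^n\circ g)^{-1},
\end{equation}
where $W$ is entire and periodic in all variables. The matrix in \eqref{lagr} is
$$
(\Psi_t^\sigma)^*I(z)=G(t,z+\sigma te_2), \qquad G(t):=g^*A_n(t).
$$
The time mean of $G$ is $\bar G:=g^*\bar A_n$. Since $|g-{\rm id}|<\delta$ and $n\delta^2\leq1$, we have $\frac12w_n\leq w_n\circ g\leq2w_n$. So \eqref{g_prop}, \eqref{an} and $({\rm H}_2)$ give
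\begin{equation}
\label{Gbar}
\Lambda^{-1}w_nI\leq\bar G\leq\Lambda w_nI \quad \text{ with a generic constant } \Lambda.
\end{equation}
It is essential that $\Lambda$ does not depend on $n$. Let $K$, $n_0$ be the corresponding constants of Proposition \ref{prop_model}.

Write $G-\bar G=\partial_t\Gamma$ with $\Gamma$ smooth and periodic. Then
$$
(G-\bar G)(t,z+\sigma te_2)=\frac{d}{dt}\big[\Gamma(t,z+\sigma te_2)\big]-\sigma(\partial_2\Gamma)(t,z+\sigma te_2).
$$
Hence there is a constant $C_n$ such that, for all $\sigma$, $z$ and $t_1<t_2$,
\begin{equation}
\label{avg}
\bigg|\int_{t_1}^{t_2}(G-\bar G)(t,z+\sigma te_2)\,dt\bigg|\leq C_n\big(1+|\sigma|(t_2-t_1)\big).
\end{equation}

\smallskip

\textit{Step 2.~}The next proposition imposes no relation between $\sigma$ and $\kappa$. This is what will allow us to treat all small $\kappa$, and not only a sequence.

\begin{proposition}
\label{prop_step}
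Let $n\geq n_0$. Put
$$
T_1:=\frac{2K}{n\kappa}, \qquad T_2:=\frac{\log n}{8\Lambda n\kappa}, \qquad F_n:=f_n\circ(\Phi_0^n\circ g)^{-1}.
$$
There is $\kappa_n>0$ such that, whenever $0<\kappa\leq\kappa_n$ and $|\sigma|\leq\kappa_n$,
\begin{equation}
\label{two_bounds}
\sup_{s\geq0}\|U_\kappa^{s+T_1,s}(b^\sigma)-\Pi\|\leq\frac14, \qquad \|U_\kappa^{T_2,0}(b^\sigma)F_n-1\|_1\geq1.
\end{equation}
\end{proposition}

\begin{proof}
Consider arbitrary sequences $\nu_i\downarrow0$, $\sigma_i\rightarrow0$, $s_i\geq0$, and solutions of \eqref{eq1} with $\kappa=\nu_i$ and $b=b^{\sigma_i}$, whose data at time $s_i$ are bounded in $L^2$. In the coordinates \eqref{lagr} and in the time $\tau=\nu_i(t-s_i)$, they become solutions $h_i$ of
$$
\partial_\tau h_i=\nabla\cdot B_i\cdot\nabla h_i, \qquad B_i(\tau,z):=G(t,z+\sigma_ite_2), \quad t=s_i+\tau/\nu_i.
$$
The $B_i$ are uniformly elliptic and bounded, together with their first spatial derivatives, uniformly in $i$. On every finite time interval, $h_i$ is thus bounded in $L^2(W^{1,2})$ and $\partial_\tau h_i$ in $L^2(W^{-1,2})$. By the Aubin-Lions lemma we can pass to a subsequence along which:

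\smallskip

-- $h_i\rightarrow h$ weakly in $L^2_{\rm loc}(W^{1,2})$ and strongly in $L^2_{\rm loc}(L^2)$;

-- $h_i(\tau)\rightarrow h(\tau)$ in $L^2$ for a.e.\,$\tau$, and $h_i(0)\rightarrow h(0)$ weakly in $L^2$;

-- $B_i\rightarrow a$ and $\nabla_zB_i\rightarrow\nabla_za$ weakly$^*$ in $L^\infty$.

\smallskip

Passing to the limit in
$$
\int_0^\infty\langle h_i,\partial_\tau\varphi+\nabla\cdot B_i\cdot\nabla\varphi\rangle\,d\tau+\langle h_i(0),\varphi(0)\rangle=0
$$
for smooth compactly supported $\varphi$, we find that $h$ is a weak solution of $\partial_\tau h=\nabla\cdot a\cdot\nabla h$. By \eqref{avg}, the integral of $B_i-\bar G(z+\sigma_ite_2)$ over any interval $\tau_1\leq\tau\leq\tau_2$ is at most $C_n(\nu_i+|\sigma_i|(\tau_2-\tau_1))$ in norm. So $a$ is also the weak$^*$ limit of $\bar G(z+\sigma_ite_2)$. Since $w_n$ does not depend on $z_2$, it follows from \eqref{Gbar} that $a$ satisfies \eqref{a_hyp}.

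Suppose that the first inequality in \eqref{two_bounds} fails along some sequences $\nu_i$, $\sigma_i$. Then we can choose $s_i$ and $h_i(0)$ with mean zero and norm one such that $\|h_i(2K/n)\|_2>\frac14$. Take $\tau\in]K/n,2K/n[$ at which $h_i(\tau)$ converges in $L^2$. By the monotonicity of the norm, $\|h(\tau)\|_2\geq\frac14$. This contradicts Proposition \ref{prop_model}(\textit{i}).

Suppose that the second inequality fails along some sequences. Take $s_i=0$ and $h_i(0)=f_n$, and a point of convergence $\tau\in]\frac{\log n}{8\Lambda n},\frac{\log n}{4\Lambda n}[$. By the monotonicity of $\|h_i-1\|_1$, we get $\|h(\tau)-1\|_1\leq1$. This contradicts Proposition \ref{prop_model}(\textit{ii}).
\end{proof}

For $n<n_0$ we let $\kappa_n>0$ be arbitrary. Decreasing $\kappa_n$ if necessary, we assume that $\kappa_0\leq1$ and $\kappa_n\leq\frac12\kappa_{n-1}$.

\medskip

\textit{Step 3.~}Using \eqref{bsigma}, choose a rational $\sigma\in]0,\kappa_n]$ so small that $C_n\sigma\leq2^{-n-3}$ and
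\begin{equation}
\label{cauchy}
|b^\sigma-b_n|\leq2^{-n}\kappa_n \quad \text{ on } \quad \{(t,z)\in\mathbb C^{1+d} \mid |{\rm Im}\,(t,z)|\leq n\}.
\end{equation}
Put $\beta_{n+1}:=\beta_n+\sigma$ and $\Phi^{n+1}:=\Psi^\sigma$, so that $b_{n+1}=b^\sigma$. Property $({\rm H}_1)$ has already been checked. Since $\sigma\neq0$, the time mean of $\bar G(z+\sigma te_2)$ is $\langle\bar G\rangle_{z_2}$. So \eqref{avg} gives $|\bar A_{n+1}-\langle\bar G\rangle_{z_2}|\leq C_n\sigma$, and by \eqref{g_prop}
$$
|\bar A_{n+1}-a_{n+1}|\leq|\langle\bar A_n-a_n\rangle_{z_2}|+\delta+C_n\sigma\leq\frac12-2^{-n-2}.
$$
This is $({\rm H}_2)$, and the induction is complete.

\subsection{End of the proof}

By \eqref{cauchy}, the $b_n$ converge uniformly on every complex strip. Their limit $b$ is entire and divergence-free, and $b(t+\tau)=b(t)$ for $\tau\in\mathcal T$. So $b$ is steady if $d\geq3$ and $2\pi$-periodic if $d=2$.

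Let $n$ be large and $\kappa_{n+1}<\kappa\leq\kappa_n$. Then $b_{n+1}$ satisfies \eqref{two_bounds}, and
$$
\|b-b_{n+1}\|_\infty\leq\sum_{j>n}2^{-j}\kappa_j\leq2^{-n}\kappa.
$$
Since $T_1,T_2\leq1/\kappa$, it follows from \eqref{pert} that the evolution families of $b$ and $b_{n+1}$ differ by at most $2^{-n}$ in norm on intervals of these lengths. Together with \eqref{fn} this gives
$$
\sup_{s\geq0}\|U_\kappa^{s+T_1,s}(b)-\Pi\|\leq\frac14+2^{-n}\leq\frac12, \qquad \|U_\kappa^{T_2,0}(b)F_n-1\|_1\geq1-2^{1-n}n^{1/4}>\frac12.
$$
As $F_n$ is a probability density, we conclude that $\tdis\leq T_1$ and $\tmix\geq T_2$. It remains to apply Lemma \ref{lem_crit} with $\tau=1/(n\kappa)$. \qed

\bigskip

\section{Kicks}
\label{kick_sect}

From now on we write $z=(x,y)\in\T^k\times\T^{d-k}$, where $k=1$ or $2$ and $d\geq2k$. Let $P$ be the operator of averaging in $y$. Let $\mathsf v$ be the divergence-free vector field of the system
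\begin{equation}
\label{kick}
\dot x_i=\tfrac12\big(\sin(x_i+y_i)-\sin y_i\big), \qquad \dot y_i=-\tfrac12\sin(x_i+y_i), \qquad i\leq k,
\end{equation}
the remaining coordinates being at rest. Note that $|\dot x_i|\leq\frac12|x_i|$. A \textit{kick} is a time interval of length one on which $b=\mathsf v$. Put $V_\kappa:=U_\kappa^{1,0}(\mathsf v)$, and let $V_0f:=f\circ\phi^{-1}$, where $\phi$ is the time one map of \eqref{kick}.

\subsection{A spectral gap}

\begin{proposition}
\label{prop_gap}
There is a generic $\theta<1$ such that $\|PV_\kappa P-\Pi\|\leq\theta$ for all $\kappa>0$.
\end{proposition}

\begin{proof}
1.~We first prove that $\|PV_0P-\Pi\|\leq\theta_0<1$. On functions of $x$, the operator $PV_0P$ is the tensor product of $k$ copies of the corresponding operator for $k=1$, $d=2$. The latter and its adjoint preserve constants. So it suffices to take $k=1$, $d=2$.

For $0<x<2\pi$ put $r:=\log\tan\frac x4$ and $\psi:=y+\frac x2$. Then
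$$
\varrho={\rm sech}\,r, \qquad dx=2\,{\rm sech}\,r\,dr, \qquad 2\varrho\,\partial_x=\partial_r,
$$
and \eqref{kick} becomes
$$
\dot r=\tfrac12\cos\psi, \qquad \dot\psi=\tfrac12\tanh r\,\sin\psi.
$$
Fix $r(0)$. The increment $r(1)-r(0)$ is a Lipschitz function of $\psi(0)$, with an absolute constant. It equals $\frac12$ at $\psi(0)=0$ and $-\frac12$ at $\psi(0)=\pi$. Hence, if $y$ is uniformly distributed, the law of the increment dominates a fixed positive multiple of the Lebesgue measure on $J:=[-\frac12,\frac12]$.

Let $f=f(x)$ be smooth and constant near $x=0$; such functions are dense in $L^2(\T)$. Write $f(x)=F(r)$. The difference $\|f\|_2^2-\|P(f\circ\phi)\|_2^2$ is the mean over $x$ of the variance of $f\circ\phi$ in $y$. So it is at least $c\mathcal D$, where
$$
\mathcal D:=\int_{\mathbb R}\int_J\int_J|F(r+h)-F(r+h')|^2\,dh\,dh'\,{\rm sech}\,r\,dr.
$$
Fix a smooth probability density $\chi$ supported in the interior of $J$, and put $\tilde F(r):=\int\chi(h)F(r+h)dh$. Since $\int\chi=1$ and $\int\chi'=0$, the Cauchy-Schwarz inequality gives
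$$
\int_{\mathbb R}\Big(|\tilde F'(r)|^2+\int_J|F(r+h)-\tilde F(r)|^2dh\Big){\rm sech}\,r\,dr\leq C\mathcal D.
$$
As a function of $x$, $\tilde F$ is smooth on $\T$. By Lemma \ref{lem_hardy} there is a constant $\lambda$ such that $\int|\tilde F-\lambda|^2\,{\rm sech}\,r\,dr\leq C\mathcal D$. Therefore
$$
\int_{\mathbb R}\int_J|F(r+h)-\lambda|^2dh\,{\rm sech}\,r\,dr\leq C\mathcal D.
$$
Since ${\rm sech}(r+h)\asymp{\rm sech}\,r$ for $h\in J$, we get $\|f-\langle f\rangle\|_2^2\leq C\mathcal D$. This is the required bound for the adjoint operator $f\mapsto P(f\circ\phi)$.

\smallskip

2.~Next, we claim that for all $f\in L^2$ and $\kappa>0$
\begin{equation}
\label{inviscid}
\|V_\kappa f-V_0f\|_2^2\leq CD, \qquad D:=\|f\|_2^2-\|V_\kappa f\|_2^2.
\end{equation}
Let $f(t)$ solve \eqref{lagr} for the flow of $\mathsf v$, with $f(0)=f$. Here $C^{-1}I\leq A(t)\leq CI$ for $0\leq t\leq1$. So $\kappa\int_0^1\|\nabla f(t)\|_2^2dt\leq CD$, and $\kappa\|\nabla f(t_*)\|_2^2\leq CD$ for some $t_*\in[0,1]$. By the equation, for every $t\in[0,1]$,
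$$
|\langle f(t)-f(t_*),f(t_*)\rangle|\leq C\kappa\|\nabla f(t_*)\|_2\int_0^1\|\nabla f(s)\|_2\,ds\leq CD.
$$
Hence
$$
\|f(t)-f(t_*)\|_2^2=\|f(t)\|_2^2-\|f(t_*)\|_2^2-2\langle f(t)-f(t_*),f(t_*)\rangle\leq CD.
$$
Taking $t=0$ and $t=1$ gives \eqref{inviscid}, because $\|V_\kappa f-V_0f\|_2=\|f(1)-f(0)\|_2$.

\smallskip

3.~Let $f=Pf$ have mean zero and norm one. By parts 1 and 2,
$$
\|PV_\kappa f\|_2\leq\min\big\{\sqrt{1-D},\;\theta_0+\sqrt{CD}\big\}.
$$
The supremum of the right-hand side over $D\in[0,1]$ is smaller than $1$.
\end{proof}

Put $\delta_0:=(1-\theta)/4$. We call a time interval \textit{good} (for a given $\kappa$) if the corresponding evolution operator $Q$ satisfies
$$
\|Q-PQP\|\leq\delta_0.
$$
If two good intervals are separated by a kick, then
\begin{align*}
\|Q'V_\kappa Q-\Pi\|&\leq\|(PQ'P)(PV_\kappa P-\Pi)(PQP)\|+2\delta_0\leq\frac{1+\theta}{2}.
\end{align*}
Hence there is a generic integer $r_0$ such that
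\begin{equation}
\label{good}
\begin{array}{c}
\|U^{t,s}-\Pi\|\leq\frac12 \text{ whenever $[s,t]$ contains $r_0$ consecutive}\\[1mm]
\text{good intervals separated by kicks.}
\end{array}
\end{equation}

\subsection{Trapping}

Let $Z=(X,Y)$ solve \eqref{sde} on $\mathbb R^d$, with $Z_0$ uniformly distributed on $\{|x|\leq\sqrt\kappa\}\times[0,2\pi]^{d-k}$. The density of $Z_t$ modulo $2\pi\mathbb Z^d$ solves \eqref{eq1}. Put $\ell(t):=\mathbb E|X_t|$, so that $\ell(0)\leq\sqrt\kappa$.

\begin{lemma}
\label{lem_trap}
{\rm(\textit{i})} If $\ell(t)\leq\frac1{20}$, then $\tmix\geq t$.

{\rm(\textit{ii})} If $[t,t+1]$ is a kick, then $\ell(t+1)\leq2\ell(t)+4\sqrt\kappa$.
\end{lemma}

\begin{proof}
(\textit{i}) The set $\{|x|\leq\frac12\}$ has measure at most $\frac1{2\pi}$ in $\T^d$, and it contains $Z_t$ with probability at least $\frac9{10}$. So the density of $Z_t$ is at $L^1$ distance greater than $1$ from the constant $1$.

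(\textit{ii}) For $0\leq s\leq1$ we have $\ell(t+s)\leq\ell(t)+2\sqrt\kappa+\frac12\int_t^{t+s}\ell$. Apply Gronwall's inequality.
\end{proof}

\bigskip

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}
\label{thm23_sect}

We need a planar vector field that dissipates at the optimal rate on every time interval and for all small $\kappa$ at once. Given a sequence $\zeta=(\zeta_0,\zeta_1,\dots)$ in $\T$, consider Pierrehumbert's vector field \cite{Pi}
\begin{equation}
\label{pierre}
m_\zeta(t,y):=
\begin{cases}
\sin(y_2-\zeta_{2i})\,e_1, & 2i\leq t<2i+1,\\
\sin(y_1-\zeta_{2i+1})\,e_2, & 2i+1\leq t<2i+2.
\end{cases}
\end{equation}

\begin{proposition}
\label{prop_mixer}
There are $\zeta$ and absolute constants $K_0$, $\kappa_*>0$ such that $m:=m_\zeta$ satisfies
$$
\|U_\kappa^{s+K_0L,s}(m)-\Pi\|\leq\tfrac12 \qquad \text{ for all } s\geq0, \quad 0<\kappa\leq\kappa_*.
$$
\end{proposition}

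We deduce Proposition \ref{prop_mixer} from \cite{CIS} in Appendix \ref{app_mixer}. On intervals of length $rK_0L$, $r=1,2,\dots$, the bound improves to $2^{-r}$. The same bounds hold on subintervals of $[0,h]$ for the reversed vector field $-m(h-t,\cdot)$, whose evolution operators are the adjoints of those of $m$.

\subsection{Proof of Theorem \ref{thm3}}

Take $k=1$. The vector field $b$ has period $T+1$. The interval $[T,T+1]$ is a kick, and on $[0,T[$ only the variable $y$ moves, as follows.

\smallskip

If $d\geq3$, we split $[0,T[$ into $d-2$ equal parts and run $m$ in the plane $(y_i,y_{i+1})$ during the $i$-th part. Let $T\geq(d-2)rK_0L$. Then the evolution operator of the $i$-th part is within $2^{-r}$ of a Fourier multiplier, namely the average over $(y_i,y_{i+1})$ times the heat semigroup in the other variables. The product $S$ of these multipliers satisfies $S=PSP$. So $\|Q-PQP\|\leq2d\,2^{-r}$ for $Q=U^{T,0}$, and $[0,T]$ is good if $r$ is a large generic constant.

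\smallskip

If $d=2$, we put $b=(0,\sin x)$ on $[0,T[$. Then $Q$ commutes with $P$. The enhanced dissipation estimate for shear flows with non-degenerate critical points \cite{W,ABN} states that $\|Q(1-P)\|\leq Ce^{-c\sqrt\kappa\,T}$ for small $\kappa$. So $[0,T]$ is good if $\sqrt\kappa\,T$ exceeds a large constant.

\smallskip

In both cases $b\in\mathbf P$, and \eqref{good} gives $\tdis\leq(r_0+1)(T+1)\leq CT$.

Between the kicks, $X$ is a Brownian motion. So Lemma \ref{lem_trap}(\textit{ii}) shows that $\ell_n:=\ell(n(T+1))$ satisfies
$$
\ell_{n+1}\leq2\ell_n+C\sqrt{\kappa T}, \qquad \text{ whence } \qquad \ell_n\leq C2^n\sqrt{\kappa T}.
$$
Take $n:=\lfloor\frac14\log\frac1{\kappa T}\rfloor$. If $\kappa T$ is smaller than a generic constant, then $n\geq1$ and $\ell_n\leq C(\kappa T)^{1/4}\leq\frac1{20}$. By Lemma \ref{lem_trap}(\textit{i}), $\tmix\geq cT\log\frac1{\kappa T}$. Lemma \ref{lem_crit} ends the proof. \qed

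\subsection{Proof of Theorem \ref{thm2}}

Now $b$ may not depend on $\kappa$. The intervals between the kicks have to become longer and longer, and a fixed $\kappa$ must still be served on them. We achieve this by stirring $x$ in a way that mixes it when $\kappa$ is large, but is undone almost exactly when $\kappa$ is small.

\medskip

\textit{Step 1.~}Take $k=2$. Let $M(t,y)$ be the vector field on $\T^{d-2}$ that acts as $m$ in each of the planes $(y_1,y_2),(y_3,y_4),\dots$ It satisfies the same bounds as $m$, since its evolution operators are tensor products. For $j\geq1$ let $m_j(t,x)$ be $2j$-periodic in $t$, with
$$
m_j(t):=m(t) \quad (0\leq t<j), \qquad m_j(t):=-m(2j-t) \quad (j\leq t<2j).
$$
We call each of these two halves of a period a \textit{run}. The flow of $m_j$ over a full period is the identity.

The time axis is divided into consecutive blocks $j=1,2,\dots$ The $j$-th block consists of a \textit{stage} of length
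$$
T_j:=2j\lceil j^{p-1}\rceil\in[2j^p,4j^p],
$$
followed by a kick. During the stage, with $t$ counted from its beginning,
$$
b(t,x,y):=\big(m_j(t,x),M(t,y)\big).
$$
Then $b\in\mathbf P$. On any part of a stage, the evolution operator is a tensor product $Q_x\otimes Q_y$.

\medskip

\textit{Step 2.~}Let us show that $\tdis\leq CL^p$ for small $\kappa$. Fix a generic integer $r$ with $2^{-r}\leq\delta_0$. Let $j_1$ be the smallest $j$ such that $T_j\geq rK_0L$, and put $j_2:=\lceil K_0L\rceil$. Then $j_1\leq CL^{1/p}<j_2$. We split the time axis into three ranges.

\smallskip

(a) The blocks $j<j_1$ have total length at most $CL^{(p+1)/p}\leq CL^p$. It is here that we use $p\geq2$.

\smallskip

(b) For $j_1\leq j<j_2$ the stage is good, because
$$
\|Q-PQP\|=\|Q_x\otimes(Q_y-\Pi)\|\leq2^{-r}.
$$
These blocks have length at most $CL^p$. By \eqref{good}, $\|U^{t,s}-\Pi\|\leq\frac12$ for every interval $[s,t]$ in this range of length at least $C'L^p$, with a generic $C'$.

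\smallskip

(c) For $j\geq j_2$ every run has length at least $K_0L$. An interval $[s,t]$ of length $2K_0L+1$ in this range either contains a whole run, or meets at most two runs and one kick. In both cases it contains an interval of length $K_0L$ lying in a single run. On the latter, $\|Q_x-\Pi\|\leq\frac12$ and $\|Q_y-\Pi\|\leq\frac12$. So $\|Q_x\otimes Q_y-\Pi\|\leq\frac12$, and therefore $\|U^{t,s}-\Pi\|\leq\frac12$.

\smallskip

If $C''$ is a large generic constant, every interval of length $C''L^p$ contains an interval of the kind considered in (b) or in (c). Thus $\tdis\leq C''L^p$.

\medskip

\textit{Step 3.~}Let us show that $\tmix\geq cL^{p+1}$. Consider one period $[t,t+2j]$ of $m_j$. We compare $X$ with the trajectory of $m_j$ issued from $X_t$, which returns to $X_t$ at time $t+2j$. Since $m_j$ has Lipschitz constant $1$, Gronwall's inequality gives
$$
\mathbb E|X_{t+2j}-X_t|\leq e^{2j}\sqrt{8\kappa j}.
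$$
Let $\ell_j$ be the value of $\ell$ at the end of the $j$-th block, and $\ell_0:=\ell(0)$. By the last estimate and Lemma \ref{lem_trap}(\textit{ii}),
$$
\ell_j\leq2\ell_{j-1}+Cj^pe^{2j}\sqrt\kappa, \qquad \text{ whence } \qquad \ell_n\leq Ce^{3n}\sqrt\kappa.
$$
For $n:=\lfloor L/12\rfloor$ and small $\kappa$ we get $\ell_n\leq C\kappa^{1/4}\leq\frac1{20}$. By Lemma \ref{lem_trap}(\textit{i}),
$$
\tmix\geq\sum_{j\leq n}T_j\geq cL^{p+1}.
$$
Finally, we apply Lemma \ref{lem_crit} with $\tau=L^p$, noting that $\log(2+\frac1{\kappa L^p})\asymp L$. \qed

\bigskip

\section{Further discussion and examples}
\label{comm_sect}

\begin{example}
Theorem \ref{thm1} can be read in the large amplitude regime of \cite{CKRZ}. Let $d\geq3$ and fix $\kappa>0$. Both time scales satisfy $t(\lambda b,\kappa)=\lambda^{-1}t(b,\kappa/\lambda)$. Taking $\lambda=\kappa/\kappa_n$, we obtain
$$
\tdis(\lambda b,\kappa)\asymp\frac1{n\kappa}, \qquad \tmix(\lambda b,\kappa)\asymp\frac{\log n}{n\kappa}.
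$$
So the multiples of one steady vector field attain \eqref{iz} at every small order of $\kappa\,\tdis$. Hence the logarithm in \eqref{iz} cannot be replaced by any function of $1/(\kappa\,\tdis)$ that is smaller in order, even along a sequence.
\end{example}

\begin{remark}
Define $t_q$ in the same way as $\tdis$, but with the norm $\|\cdot\|_{q\rightarrow q}$. By interpolation, $t_q$ is comparable to $\tdis$ for $1<q<\infty$, with constants that depend only on $q$. Theorem \ref{thm1} shows that this fails at both endpoints. Indeed, $t_1=\tmix$, and for a steady vector field duality gives $t_\infty(-b)=t_1(b)$ and $\tdis(-b)=\tdis(b)$. Thus a rate of enhanced dissipation in $L^2$ does not in general hold in $L^\infty$, even for a steady real-analytic flow.
\end{remark}

\begin{remark}
Two quantitative cases are left open. We do not know whether Theorem \ref{thm2} holds with $p=1$; in Theorem \ref{thm3} the pair $(|\log\kappa|,|\log\kappa|^2)$ is attained only by vector fields that depend on $\kappa$. Nor do we know whether Theorem \ref{thm2} holds for $d=2,3$. Our proof needs two independent factors of $\T^d$, each carrying a mixing flow.
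\end{remark}

\appendix

\section{Proof of \eqref{iz}}
\label{app_iz}

We follow \cite{IXZ,IZ}. If $T>\tmix$, then $\|U^{s+3T,s}-\Pi\|_{1\rightarrow1}\leq\frac18$, while $\|U^{s+3T,s}-\Pi\|_{\infty\rightarrow\infty}\leq2$. Interpolation gives $\tdis\leq3T$.

The drift does not enter the energy identity. So Nash's inequality for functions with mean zero and the $L^1$ contractivity of $U^{t,s}$ give $\|U^{s+T,s}-\Pi\|_{1\rightarrow2}\leq C(d)(\kappa T)^{-d/4}$, see \cite{N2}. If $T>\tdis$, it follows that
$$
\|U^{s+(j+1)T,s}-\Pi\|_{1\rightarrow1}\leq2^{-j}C(d)(\kappa T)^{-d/4}.
$$
The right-hand side is at most $\frac12$ for some $j\leq C\log(2+\frac1{\kappa T})$.

\bigskip

\section{Proof of Proposition \ref{prop_mixer}}
\label{app_mixer}

Let the $\zeta_i$ in \eqref{pierre} be independent and uniformly distributed. We use \cite[Theorem 1.1]{CIS} and its corollary on alternating shears, which relies on \cite{BCG}. These bound the solution operator from $L^1$ to $L^\infty$, on functions with mean zero, by $D_\kappa\kappa^{-2}e^{-\gamma t}$, where $\gamma>0$ is a constant and the random variables $D_\kappa$ have uniformly bounded expectations. In particular, there are $\gamma$, $\bar D>0$ such that, for all sufficiently small $\kappa$,
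\begin{equation}
\label{cis}
\mathbb E\,\|U_\kappa^{t,0}(m_\zeta)-\Pi\|\leq\bar D\kappa^{-2}e^{-\gamma t}, \qquad t\geq0.
\end{equation}

A typical $\zeta$ has arbitrarily long bad stretches. We select an atypical one by means of the Lov\'{a}sz local lemma, in the way that it is used to construct sequences avoiding patterns \cite{B}. The lemma \cite[Lemma 5.1.1]{AS} says the following. Consider finitely many events $\mathcal E$, each of which is independent of the collection of all events other than itself and its neighbours. If there are weights $\omega_{\mathcal E}\in]0,1[$ such that
$$
\mathbb P(\mathcal E)\leq\omega_{\mathcal E}\prod_{\mathcal E'\text{ a neighbour of }\mathcal E}(1-\omega_{\mathcal E'}),
$$
then with positive probability none of the events occurs.

Put $\nu_j:=e^{-j/10}$. Fix an integer $N$ such that $4\bar D\nu_j^{-2}e^{-2\gamma Nj}\leq e^{-2j}$ for all $j\geq1$. Then fix $j_0$ so large that \eqref{cis} holds for $\kappa\leq\nu_{j_0}$ and
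$$
2N\sum_{j\geq j_0}(1+j)e^{-j}\leq1.
$$
For $i\geq0$ and $j\geq j_0$ consider the event
$$
\mathcal E_{i,j}:=\big\{\|U_{\nu_j}^{2i+2Nj,\,2i}(m_\zeta)-\Pi\|>\tfrac14\big\}.
$$
By \eqref{cis}, stationarity and Chebyshev's inequality, $\mathbb P(\mathcal E_{i,j})\leq e^{-2j}$. This event depends only on the $\zeta_l$ with $2i\leq l<2i+2Nj$. Call two events neighbours if they share a variable. For each $j'$, at most $N(j+j')$ of the events $\mathcal E_{i',j'}$ are neighbours of $\mathcal E_{i,j}$. With the weights $\omega_{i,j}:=e^{-j}$ we have
$$
\omega_{i,j}\prod_{j'\geq j_0}(1-e^{-j'})^{N(j+j')}\geq e^{-j}\exp\Big(-2Nj\sum_{j'\geq j_0}(1+j')e^{-j'}\Big)\geq e^{-2j}.
$$
So every finite family of these events can be avoided. By \eqref{pert}, their complements are closed subsets of the compact space $\T^{\mathbb N}$. Hence there is a $\zeta$ that avoids them all.

Let $\nu_{j+1}<\kappa\leq\nu_j$ with $j\geq j_0$. By \eqref{pert}, replacing $\nu_j$ with $\kappa$ changes the evolution operators by at most $\sinh\frac1{20}<\frac14$. Every interval of length $2Nj+2$ contains an interval $[2i,2i+2Nj]$, and $2Nj+2\leq40NL$. This proves the proposition with $K_0=40N$ and $\kappa_*=\nu_{j_0}$. \qed

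\bigskip

\end{document}
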